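\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

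\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Endomorphisms of Projective Bundles on\\ Elliptic Curves in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nasserden and Zotine proved that, in characteristic zero, the projectivization of a non-split semistable bundle of degree zero on an elliptic curve has no endomorphism of degree $d\geq2$ on the fibres. We replace this by a necessary and sufficient condition which holds in every characteristic $p$ not dividing $d$. For indecomposable bundles, and for all such bundles over $\Fbar$, we determine every degree that occurs. In particular, their theorem holds in rank $n$ and degree $d$ exactly when $p\nmid n!\,d(d-1)$. As an application we find, for an arbitrary normal projective base in positive characteristic, the exact conditions on $(p,n,d)$ under which a morphism of projective bundles forces splitting on a finite cover, on an \'etale cover combined with Frobenius, or on an \'etale cover.
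\end{abstract}

\section{Introduction}

Let $C$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p\geq0$, and let $\E$ be a vector bundle on $C$ of rank at least two. A surjective endomorphism of $\PP(\E)$ maps fibres to fibres, where it is given by forms of a fixed degree $d$, its \emph{degree on the fibres}. This paper asks which $d$ occur.

The semistable bundles of degree zero are the sums
\begin{equation}\label{eq:E}
\E=\bigoplus_i\F_{m_i}\otimes\L_i,
\end{equation}
where $\F_m$ is the Atiyah bundle of rank $m$ and the $\L_i$ are line bundles of degree zero. Working over $\overline{\QQ}$, Nasserden and Zotine showed that $d\geq2$ forces every $m_i$ to be $1$ \cite[Theorems~1.1 and~4.5]{NZ}. They also showed that this fails in positive characteristic: they construct an endomorphism of $\PP(\F_2)$ with $d=p=5$, and note that the construction extends to multiples of $p$ for $p\geq5$ \cite[Example~6.2]{NZ}.

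Our main theorem contains both statements. Let $m'$ denote the prime-to-$p$ part of an integer $m$, with $m'=m$ if $p=0$. Let $\varepsilon(r)$ be the inseparable degree of multiplication by $r$ on $C$. Thus $\varepsilon(r)=1$ if $p=0$, and otherwise $\varepsilon(r)=p^{h\,v_p(r)}$, where $h=1$ for ordinary $C$ and $h=2$ for supersingular $C$.

\begin{theorem}\label{main1}
Let $\E$ be as in \eqref{eq:E} and let $d\geq2$.
\begin{enumerate}
\item[(a)] Suppose that $p\nmid d$. Then $\PP(\E)$ has a surjective endomorphism of degree $d$ on the fibres if and only if
\[
m_i'\leq\varepsilon(d-1)\quad\text{for every }i.
\]
\item[(b)] Suppose that $p\mid d$. If $k=\Fbar$, or if the $\L_i$ are all isomorphic, then $\PP(\E)$ has a surjective endomorphism of degree $d$ on the fibres.
\end{enumerate}
\end{theorem}

For $p=0$ the inequality reads $m_i\leq1$, which is the theorem of \cite{NZ}. One case is not given in closed form, namely $p\mid d$ with $k\neq\Fbar$ and the $\L_i$ not all isomorphic. There the answer depends on the $\L_i$, as Example~\ref{ex:depends} shows. For that case we give only a finite test in linear algebra for each map of the base; see Proposition~\ref{prop:criterion}. Theorem~\ref{main1} is nevertheless enough to locate exactly where the characteristic zero statement remains true.

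\begin{corollary}\label{cor:range}
Let $n,d\geq2$. There is a semistable bundle of rank $n$ and degree zero on $C$ which is not a direct sum of line bundles, and whose projectivization has a surjective endomorphism of degree $d$ on the fibres, if and only if $n!\,d(d-1)=0$ in $k$.
\end{corollary}

If the degree is not prescribed, we can treat every vector bundle on $C$.

\begin{theorem}\label{main2}
Suppose that $p>0$. Let $\E$ be any vector bundle of rank at least two on $C$, with indecomposable summands $\E_i$. Then $\PP(\E)$ has a surjective endomorphism of degree larger than one on the fibres if and only if $\E$ is semistable or the points $\det(\E_i)/\rank(\E_i)$ lie on an affine line in $\Pic(C)\otimes\QQ$.
\end{theorem}

In rank two these are questions about ruled surfaces. Separable endomorphisms of surfaces in characteristic $p$ were studied by Nakayama \cite{Nak}, and the degrees of endomorphisms of complex ruled surfaces by Rapagnetta and Sabatino \cite{RS}. Work following \cite{NZ} has concerned toric vector bundles \cite{GNZ} and the Kawaguchi--Silverman conjecture for projective bundles over abelian varieties \cite{MWY}. We know of no earlier determination of the degrees in positive characteristic.

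\subsection{Applications to arbitrary base varieties}

Over $\mathbb{C}$, Amerik proved that a morphism $\PP(\E)\to\PP(\G)$ of $\PP^1$-bundles which has degree larger than one on the fibres forces $\E$ to split on a finite cover of the base \cite[Theorem~2A]{Am}. Amerik and Kuznetsova obtained splitting in any rank over simply connected bases on which all line bundles have vanishing $H^1$ \cite[Theorem~2]{AK}. The obstruction behind Theorem~\ref{main1} lets us settle the corresponding problem in positive characteristic, for all ranks and bases. We say that $\E$ \emph{splits on} $Y\to X$ if its pullback to $Y$ is a direct sum of line bundles.

\begin{theorem}\label{main3}
Suppose that $p>0$ and fix $n,d\geq2$. Consider all normal projective varieties $X$ over $k$, and all bundles $\E$ of rank $n$ on $X$ which admit an $X$-morphism $\PP(\E)\to\PP(\G)$ of degree $d$ on the fibres for some bundle $\G$ of rank $n$.
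\begin{enumerate}
\item[(a)] Every such $\E$ splits on a finite surjective cover if and only if $d$ is not a power of $p$.
\item[(b)] Every such $\E$ splits on the composite of a finite \'etale cover and a power of Frobenius if and only if $p\nmid d$.
\item[(c)] Every such $\E$ splits on a finite \'etale cover if and only if $p\nmid n!\,d(d-1)$. In this case the cover can be chosen Galois of degree prime to $p$.
\end{enumerate}
\end{theorem}

An endomorphism of $\PP(\E)$ over $g\colon X\to X$ is the case $\G=g^*\E$. On projective space we get the following analogue of the theorem of Amerik and Kuznetsova.

\begin{corollary}\label{cor:PN}
Suppose that $p>0$, and let $d\geq2$ be prime to $p$. A bundle $\E$ of rank at least two on $\PP^r$ is a direct sum of line bundles if and only if $\PP(\E)$ has a surjective endomorphism which maps fibres to fibres with degree $d$.
\end{corollary}

The hypothesis $p\nmid d$ cannot be replaced by separability of the endomorphism; see Example~\ref{ex:separable}.

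\subsection*{Proof Strategy}

The Fourier--Mukai transform turns $\F_m$ into a nilpotent Jordan block, and the tensor product into the formal group law of the curve. A morphism of projective bundles becomes an equivariant polynomial map with no nontrivial zero. A representation theoretic viewpoint was suggested for $p=0$ in \cite[Remark~4.6]{NZ}. To obstruct such a map, we differentiate it at an eigenvector whose eigenvalue is a nilpotent parameter. The result is a single identity in $k[x,\lambda]/(x^m,\lambda^m)$, from which the inequality in Theorem~\ref{main1} can be read off. To construct maps, a dimension count lets us work with one vector at a time. The main step is then to extend the Frobenius map of a Jordan block to certain larger blocks. This is done in Section~\ref{sec:nonsplit}.

In Section~\ref{sec:split} we start from Amerik's observation that the fibre maps define a constant map to an affine invariant theory quotient \cite{Am}. Our obstruction holds for every formal group law. Applied to the additive and multiplicative laws, it controls the stabilizer group scheme of the closed orbit. A variant of Luna's slice construction then produces the covers. Section~\ref{sec:examples} contains the examples showing that Theorem~\ref{main3} is sharp.

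\section{Preliminaries}

We write $\PP(\E)$ for the bundle of lines in $\E$. The conditions on $\E$ in our results are invariant under duality, so the other convention gives the same theorems. We put $\Pic(X)_\QQ=\Pic(X)\otimes\QQ$ and write this group additively.

Let $\E,\G$ be bundles on a normal projective variety $X$. A \emph{map of degree $d$} from $\E$ to $\G$ is a section of $\Sym^d(\E^\vee)\otimes\G$. It is \emph{finite} if it sends nonzero vectors to nonzero vectors. Composites of finite maps are finite, and so are direct sums of finite maps of the same degree. A finite map $V\to W$ of vector spaces is a finite morphism. Hence $\dim V\leq\dim W$, and the map is surjective when equality holds.

Suppose that $\E$ and $\G$ have the same rank $n\geq2$. The Picard group of $\PP(\E)$ is generated by $\O(1)$ and $\Pic(X)$, so the $X$-morphisms $\PP(\E)\to\PP(\G)$ of degree $d$ on the fibres are those induced by finite maps $\E\to\G\otimes\B$ of degree $d$, with $\B$ a line bundle. In particular, surjective endomorphisms over a surjective $g\colon X\to X$ come from finite maps
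\begin{equation}\label{eq:dagger}
\Phi\colon\E\longrightarrow g^*\E\otimes\B.\tag{$\dagger$}
\end{equation}
The resultant of a map $\E\to\G$ of degree $d$ is a section of $\bigl(\det\G\otimes(\det\E)^{-d}\bigr)^{d^{n-1}}$. It vanishes exactly where the map on the fibre is not finite. Consequently, if $X$ is a curve and $\deg\G=d\deg\E$, a map which is finite on one fibre is finite.

Part (a) of the next lemma is essentially \cite[Lemma~3]{AK}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] Let $V,W$ be representations of a torus with $\dim V=\dim W$. If there is a finite equivariant map $V\to W$ of degree $d$, then the multiset of weights of $W$ is $d$ times that of $V$.
\item[(b)] If there is a finite map $\bigoplus_{i=1}^n\L_i\to\bigoplus_{i=1}^n\M_i$ of degree $d$ between sums of line bundles on $X$, then $\{\M_i\}=\{d\L_i\}$ as multisets in $\Pic(X)_\QQ$.
\end{enumerate}
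\end{lemma}

\begin{proof}
(a) The weight space $V_\chi$ maps to $W_{d\chi}$, so $\dim V_\chi\leq\dim W_{d\chi}$. Summing over $\chi$ gives equality.

(b) The coefficients of the map are sections of the line bundles $\M_j\otimes\bigotimes_i\L_i^{-u_i}$. All monomials of the resultant are sections of one line bundle, which is trivial because the map is finite. A nonzero monomial therefore involves only coefficients which vanish nowhere. Replacing the other coefficients by zero leaves the resultant unchanged. Each remaining coefficient gives a relation $\M_j=\sum_iu_i\L_i$. On a fibre, the new map is thus equivariant for the torus whose character group is generated by the $\L_i$ and $\M_j$ in $\Pic(X)_\QQ$. Now apply (a).
\end{proof}

\subsection*{Covariants for a formal group law}

Let $x+_\Gamma y$ be a one-dimensional commutative formal group law over $k$. Write $[r](x)$ for the $r$-fold sum of $x$, and $\varepsilon_\Gamma(r)\leq\infty$ for its order of vanishing. A \emph{module} is a finite dimensional vector space with a nilpotent operator $N$. On a tensor product, $N$ acts by
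\[
(N\otimes1)+_\Gamma(1\otimes N).
\]
Modules are the representations of the affine group scheme Cartier dual to $\Gamma$, so they have duals and symmetric powers. Each module is a sum of \emph{blocks} $J_m=k[x]/(x^m)$, with $N=x$. For $j\leq m$ we identify $J_j$ with $\ker N^j\subset J_m$. These are the only submodules of $J_m$, and $J_1$ is its \emph{socle}.

\begin{defn}
A \emph{covariant} of degree $d$ is a map $\Phi\colon V\to W$ of degree $d$ between modules such that $\Phi^*\colon W^\vee\to\Sym^d(V^\vee)$ commutes with $N$. Equivalently, $\Phi(v)=\widetilde\Phi(v^{\otimes d})$ for a module map $\widetilde\Phi$ from the symmetric tensors in $V^{\otimes d}$ to $W$.
\end{defn}

Covariants can be composed, and they can be multiplied by means of any module map $W_1\otimes W_2\to W$. They send $\ker N$ into $\ker N$.

Suppose that $p>0$. The $p$th powers of linear forms are a submodule of $\Sym^p(V^\vee)$. Its dual is the Frobenius twist $V^{(p)}$, and the inclusion defines a bijective $p$-linear covariant $\Fr\colon V\to V^{(p)}$ of degree $p$. Twisting is functorial and commutes with tensor products.

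If $q$ is a power of $p$, then $N^q$ acts on tensor products through the law $\Gamma^{(q)}$ obtained by raising the coefficients of $\Gamma$ to the $q$th power. In particular,
\begin{equation}\label{eq:linear}
N^q(a\otimes v)=a\otimes N^qv\qquad\text{whenever }N^qa=0.
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $q$ be a power of $p$ dividing $b$, and let $z\neq0$ lie in the socle of $J_q$. There are module maps $J_q\otimes J_b\to J_b$ and $J_q^{(p)}\otimes J_b^{(p)}\to J_b^{(p)}$, written $a\otimes v\mapsto a\cdot v$, for which $z$ and $\Fr(z)$ respectively act as the identity.
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, $N^b$ kills $J_q\otimes J_b$. As $J_b$ is injective over $k[N]/(N^b)$, the embedding $v\mapsto z\otimes v$ has a retraction. This is the first map, and the second is its twist.
\end{proof}

We write $a^i\cdot v$ for the result of applying $a$ to $v$ a total of $i$ times.

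\section{Bundles on Elliptic Curves}

Let $\widehat C=\Pic^0(C)$, and let $\mathcal P$ be the normalized Poincar\'e bundle on $C\times\widehat C$. The following facts hold in every characteristic; see \cite{At}, \cite{Oda} and \cite[Examples~2.9 and~3.2, (3.4), (3.7)]{Muk}.

\begin{theorem}\label{thm:FM}
\begin{enumerate}
\item[(a)] The functor $M\mapsto\mathrm{pr}_{1*}(\mathcal P\otimes\mathrm{pr}_2^*M)$ is an exact equivalence from sheaves of finite length on $\widehat C$ to semistable bundles of degree zero on $C$. These bundles are invariant under translation. The fibre at the origin is $H^0(M)$, and the subscheme of length $m$ supported at $\L$ gives $\F_m\otimes\L$.
\item[(b)] The equivalence takes convolution to tensor product, compatibly with the fibres at the origin.
\item[(c)] For an isogeny $g$ of elliptic curves, it takes $\widehat g_*$ to $g^*$.
\end{enumerate}
\end{theorem}

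Whenever $C$ is present, $\Gamma$ is the formal group law of $\widehat C$, so that $\varepsilon_\Gamma=\varepsilon$. Translating each stalk of $M$ to the origin makes $H^0(M)$ a module. Thus the fibre at the origin of the bundle \eqref{eq:E} is the module $V(\E)=\bigoplus_iJ_{m_i}$. The functor $V$ is an exact tensor functor, so it takes maps of degree $d$ to covariants of degree $d$. On \emph{unipotent} bundles, meaning those with all $\L_i$ trivial, it is an equivalence. For these bundles maps and covariants correspond bijectively.

For $\iota\geq1$, let $\F_m^{[\iota]}$ be the unipotent bundle whose module is $k[x]/(x^m)$ with $N=x^\iota$. Replacing $x^\iota$ by another series of order $\iota$ does not change the Jordan type. Hence Theorem~\ref{thm:FM}(c) gives
\begin{equation}\label{eq:pullback}
g^*(\F_m\otimes\L)\cong\F_m^{[\iota]}\otimes g^*\L,\qquad\iota=\text{the inseparable degree of }\widehat g.
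\end{equation}
For $p>0$, the twist $J_m^{(p)}$ is the module of the Frobenius pullback $\Fr^*\F_m$. The dual of the relative Frobenius has inseparable degree $p^{h-1}$. Therefore
\begin{equation}\label{eq:frob}
\Fr^*\F_m\cong\F_m^{[p^{h-1}]},\qquad\text{and in particular}\qquad J_{p^{h-1}b}^{(p)}\cong J_b^{\oplus p^{h-1}}.
\end{equation}

For an arbitrary bundle $\E$ with indecomposable summands $\E_i$, let $\delta(\E)$ be the multiset in $\Pic(C)_\QQ$ in which $\delta_i=\det(\E_i)/\rank(\E_i)$ is listed $\rank(\E_i)$ times.

\begin{lemma}\label{lem:delta}
Suppose that $p>0$.
\begin{enumerate}
\item[(a)] If $\E$ is indecomposable of rank $n$ and $r$ is sufficiently divisible, then $[r]^*\E\cong\M^{\oplus n}$ for a line bundle $\M$.
\item[(b)] If $\E$ is arbitrary and there is a finite map \eqref{eq:dagger} of degree $d$, then $g^*\delta(\E)+\B=d\,\delta(\E)$.
\end{enumerate}
\end{lemma}

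\begin{proof}
(a) By Serre duality, Harder--Narasimhan filtrations on $C$ split, and non-isomorphic stable bundles of equal slope have no nontrivial extensions. So $\E$ is an iterated extension of one stable bundle $\cS$. Semistable bundles on $C$ are strongly semistable \cite{Oda}, so their tensor products are semistable \cite{RR}. Hence $\E^\vee\otimes\E$ corresponds to a sheaf $M$ of finite length. A point $\L$ of its support satisfies $\Hom(\L,\cS^\vee\otimes\cS)\neq0$. Then $\cS\otimes\L\cong\cS$, and taking determinants shows that $\L$ is torsion.

Since $p>0$, the scheme-theoretic support of $M$ lies in $\ker[r]$ for sufficiently divisible $r$. By Theorem~\ref{thm:FM}(c), the bundle $[r]^*(\E^\vee\otimes\E)$ is then trivial. So $\End([r]^*\E)$ is the algebra of $n\times n$ matrices, and the matrix units give the decomposition.

(b) By (a), for sufficiently divisible $r$ the bundle $[r]^*\E$ is a sum of line bundles with classes $[r]^*\delta(\E)$. As $g$ is an isogeny followed by a translation, there is $g_1$ with $[r]\circ g_1=g\circ[r]$. Hence $[r]^*(g^*\E\otimes\B)$ is a sum of line bundles with classes $[r]^*(g^*\delta(\E)+\B)$. Apply Lemma~\ref{lem:weights}(b) to $[r]^*\Phi$, and use that $[r]^*$ is injective on $\Pic(C)_\QQ$.
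\end{proof}

\section{Endomorphisms of Non-Split Bundles}\label{sec:nonsplit}

\subsection{The obstruction}

Here $\Gamma$ may be any formal group law. For a module $V$ put $K_j(V)=\ker N\cap\im N^{j-1}$. Its dimension is the number of blocks of size at least $j$, so $\sum_{j\geq1}\dim K_j(V)=\dim V$.

\begin{proposition}\label{prop:obstruction}
Let $\Phi\colon V\to W$ be a finite covariant of degree $d\geq2$, where $p\nmid d$ and $\dim V=\dim W$.
\begin{enumerate}
\item[(a)] For every $j$, the spaces $K_j(V)$ and $K_j(W)$ have the same dimension, and $\Phi$ maps the first onto the second. In particular $V\cong W$.
\item[(b)] The size $m$ of every block of $V$ satisfies $m'\leq\varepsilon_\Gamma(d-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A vector $z$ lies in $K_j(V)$ exactly when there is $v\in V\otimes k[\lambda]/(\lambda^j)$ with $Nv=\lambda v$ and $v\equiv z\pmod\lambda$. For such a $v$, the operator $N$ acts on $v^{\otimes d}$ by $[d](\lambda)$, so
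\[
N\Phi(v)=[d](\lambda)\,\Phi(v).
\]
Since $p\nmid d$, the element $[d](\lambda)$ is another uniformizer of $k[\lambda]/(\lambda^j)$. Thus $\Phi(z)\in K_j(W)$. Finiteness gives $\dim K_j(V)\leq\dim K_j(W)$. Summing over $j$ gives equality, and surjectivity follows.

(b) We first reduce to one block. If $V$ has a block of size $m$, then $K_m(W)\neq K_{m+1}(W)$. By (a) there is $z\in K_m(V)$ with $\Phi(z)\notin N^mW$. The vector $z$ spans the socle of a copy of $J_m$ in $V$. Every block of $W/N^mW$ embeds in $J_m$, so some module map $W\to J_m$ is nonzero on $\Phi(z)$. Composing, we obtain a covariant $\Psi\colon J_m\to J_m$ of degree $d$ with $\Psi(x^{m-1})\neq0$.

Extend scalars to $R=k[\lambda]/(\lambda^m)$, so that $J_m$ becomes $B=k[x,\lambda]/(x^m,\lambda^m)$. The element $v=\sum_{i=0}^{m-1}x^{m-1-i}\lambda^i$ satisfies $xv=\lambda v$. The derivative of $\Psi$ at $v$ is the $R$-linear map
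\[
A\colon B\to B,\qquad A(b)=\widetilde\Psi\Bigl(\sum_{i=1}^dv^{\otimes(i-1)}\otimes b\otimes v^{\otimes(d-i)}\Bigr).
\]
The map $\widetilde\Psi$ commutes with $N$, and $N$ acts by $\lambda$ on each of the $d-1$ factors $v$. Hence
\begin{equation}\label{eq:intertwine}
xA(b)=A(yb),\qquad\text{where }y=x+_\Gamma[d-1](\lambda).
\end{equation}
The elements $y$ and $\lambda$ generate the algebra $B$, so $\ker A$ is an ideal. Every nonzero ideal of $B$ contains $x^{m-1}\lambda^{m-1}=\lambda^{m-1}v$. However,
\[
A(\lambda^{m-1}v)=d\,\lambda^{m-1}\Psi(v)=d\,\lambda^{m-1}\Psi(x^{m-1})\neq0.
\]
So $A$ is injective. By \eqref{eq:intertwine} we have $A(y^m)=x^mA(1)=0$, and therefore $y^m=0$ in $B$.

Write $m=qm'$ and $y=x+\mu$. Here $\mu$ is a unit power series times $\lambda^c$, with $c=\varepsilon_\Gamma(d-1)$, which we may assume finite. Then
\[
y^m=(x^q+\mu^q)^{m'}\equiv x^m+m'x^{m-q}\mu^q\pmod{\lambda^{2qc}}.
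\]
The monomial $x^{m-q}\lambda^{qc}$ thus has a nonzero coefficient in the power series $y^m$. It must vanish in $B$, so $qc\geq m$. This is the claim.
\end{proof}

\subsection{Constructing finite maps}

We begin with an exact criterion. Let $\E,\G$ be semistable bundles on $C$ of degree zero and equal rank, and let $H$ be the vector space of maps $\E\to\G$ of degree $d$. For $v\in V(\E)$ put
\[
V_v=\End(\E)\,v,\qquad W_v=\{\Phi(v):\Phi\in H\}.
\]
The space $V_v$ is a direct sum of submodules of the blocks $J_{m_i}$, so only finitely many spaces $V_v$ occur. If $u\in V_v$, then $W_u\subset W_v$. In particular $W_v$ depends only on $V_v$.

\begin{proposition}\label{prop:criterion}
The space $H$ contains a finite map if and only if $\dim W_v\geq\dim V_v$ for every $v$.
\end{proposition}

\begin{proof}
A finite map sends $V_v$ into $W_v$, so the condition is necessary. Conversely, consider the pairs $([u],\Phi)\in\PP(V(\E))\times H$ with $\Phi(u)=0$. Those with $V_u$ equal to a given $V_v$ form a set of dimension at most
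\[
(\dim V_v-1)+(\dim H-\dim W_v)<\dim H.
\]
So a general $\Phi$ is finite on the fibre at the origin, and hence finite.
\end{proof}

For a given $g$, only finitely many $\B$ of degree zero allow a nonzero map $\E\to g^*\E\otimes\B$ of degree $d$. The proposition therefore decides by finitely many rank computations whether $g$ lifts to $\PP(\E)$ with degree $d$ on the fibres.

To verify the criterion we need a supply of covariants. Assume that $p>0$ for the rest of this subsection. The freeness argument in the next lemma follows Almkvist and Fossum \cite{AF}, who treated the multiplicative law, that is, representations of $\ZZ/p$.

\begin{lemma}\label{lem:free}
Take any formal group law, and denote the operator by $D$. Let $U_p$ be the block with basis $u_i=D^iu_0$, where $0\leq i<p$. For $1\leq s<p$, let $K$ be the degree $p$ part of the ideal $(u_s,\dots,u_{p-1})$ of $\Sym U_p$. Then $u_s^p\in D^sK$.
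\end{lemma}

\begin{proof}
We work with modules over the local Hopf algebra $k[D]/(D^p)$. Free modules are injective, and the tensor product of a free module with any module is free. Let $U_r=U_p/\langle u_r,\dots,u_{p-1}\rangle$. Multiplication by $u_{r-1}$ gives exact sequences of modules
\[
0\to\Sym^{i-1}U_r\to\Sym^iU_r\to\Sym^iU_{r-1}\to0.
\]
For $0<i<p$, the module $\Sym^iU_p$ is a summand of $U_p^{\otimes i}$ and so is free. Descending induction on $r$ shows that $\Sym^iU_r$ is free whenever $p-r<i<p$. In particular $\Sym^{p-1}U_r$ is free for $r\geq2$.

Now $K$ is the kernel of $\Sym^pU_p\to\Sym^pU_s$. It is filtered by the modules $\Sym^{p-1}U_r$ with $s<r\leq p$, so it is free. The elements $u_s^p,\dots,u_{p-1}^p$ span a submodule of $K$ of dimension $p-s$, so $D^{p-s}u_s^p=0$. In a free module, $\ker D^{p-s}=\im D^s$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $q\geq1$ be a power of $p$ and put $Q=pq$. Suppose that
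\[
b=tQ+sq\leq m\leq(t+1)Q,\qquad t\geq0,\quad1\leq s<p.
\]
Then $\Fr\colon J_b\to J_b^{(p)}$ extends to a covariant $J_m\to J_b^{(p)}$ of degree $p$.
\end{lemma}

\begin{proof}
Let $I\subset\Sym(J_m^\vee)$ be the ideal of $J_b$, with graded pieces $I_i$. It is stable under $N$, and $I_1=N^bJ_m^\vee$. We claim that
\begin{equation}\label{eq:claim}
w^p\in N^bI_p\qquad\text{for every }w\in I_1.
\end{equation}
Write $w=N^be$ and put $D=N^q$. Lemma~\ref{lem:free}, for the law $\Gamma^{(q)}$, gives an identity
\[
u_s^p=D^s\sum_iu_iR_i
\]
with $R_i$ of degree $p-1$. We can take every $R_i$ in $(u_s,\dots,u_{p-1})$, since each monomial of $K$ has at least two factors, one of which lies in this ideal.

As $D^pN^{tQ}=0$ on $J_m^\vee$, the rule $u_i\mapsto N^{tQ}D^ie$ defines an algebra map $\Sym U_p\to\Sym(J_m^\vee)$ commuting with $D$. It sends $u_s$ to $w$. It sends $R_i$ to an element $\overline R_i\in I_{p-1}$ killed by $D^p=N^Q$. By \eqref{eq:linear}, multiplication by $\overline R_i$ commutes with $N^Q$. Hence
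\[
w^p=D^s\sum_i(N^{tQ}D^ie)\,\overline R_i=N^b\sum_i(D^ie)\,\overline R_i,
\]
which proves \eqref{eq:claim}.

The dual of $J_b^{(p)}$ is the module of $p$th powers in $\Sym^p(J_m^\vee)/I_p$. We have to lift it to $\Sym^p(J_m^\vee)$ by a module map, and we may do so one block at a time. A block has size $c\leq b$ and is generated by the class of $\ell^p$ for some $\ell\in J_m^\vee$. The element $N^c(\ell^p)$ is a $p$th power lying in $I$, so it equals $w^p$ for some $w\in I_1$. By \eqref{eq:claim} it equals $N^cP$ for some $P\in I_p$. Then $\ell^p-P$ lifts the generator and is killed by $N^c$, as required.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] If $m'\leq\varepsilon(d-1)$, there is a finite map $\F_m\to\F_m$ of degree $d$.
\item[(b)] If $p\mid d$, there is a finite map $\F_m\to\Fr^*\F_m$ of degree $d$.
\end{enumerate}
\end{proposition}

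\begin{proof}
Let $v\in J_j\setminus J_{j-1}\subset J_m$, so that $V_v=J_j$ and $N^{j-1}v$ spans the socle. By Proposition~\ref{prop:criterion}, it is enough to find a covariant $\Phi$ of degree $d$ with $\Phi(v)=v$ in case (a), and with $\Phi(v)=\Fr(v)$ in case (b). Indeed, composing $\Phi$ with the endomorphisms of $J_m$, or with their twists, then shows that $W_v$ contains $J_j$, or $\Fr(J_j)$.

(a) Write $m=qm'$ and $e=v_p(d-1)$, so that $m\leq p^{he}q$. For any power $b$ of $p$, Lemma~\ref{lem:extension} with $t=0$ and $s=1$ gives a covariant $J_{p^hb}\to J_{p^{h-1}b}^{(p)}$ of degree $p$ which is nonzero on the socle. By \eqref{eq:frob}, projection to a suitable block gives a covariant $J_{p^hb}\to J_b$ with the same properties. Covariants send socles to socles. Composing $e$ of them, we get a covariant $J_{p^{he}q}\to J_q$ of degree $p^e$ which is nonzero on the socle.

Restrict this covariant to $J_m$ and precompose it with $N^{j-1}$. The result is a covariant $a\colon J_m\to J_q$ of degree $p^e$ such that $z=a(v)$ spans the socle. With the first pairing of Lemma~\ref{lem:pairing}, put
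\[
\Phi(u)=a(u)^{(d-1)/p^e}\cdot u.
\]
This has degree $d$, and $\Phi(v)=v$.

(b) If $j=m$, take the module map $a\colon J_m\to J_1=k$ with $a(v)=1$, and put $\Phi=a^{d-p}\Fr$.

Suppose that $j<m$. Choose an integer $b$ with $j\leq b<m$ and with $v_p(b)$ as large as possible. Put $q=p^{v_p(b)}$ and $Q=pq$, and write $b=tQ+sq$ with $1\leq s<p$. The interval $[j,m)$ contains no multiple of $Q$, so
\[
tQ<j\leq b<m\leq(t+1)Q.
\]
Lemma~\ref{lem:extension} gives covariants $\rho\colon J_m\to J_b^{(p)}$ and $\nu\colon J_Q\to J_q^{(p)}$ of degree $p$, which extend Frobenius on $J_b$ and on $J_q$. The image of $N^{j-1}$ on $J_m$ is $J_{m-j+1}$, which embeds in $J_Q$. So $a=\nu\circ N^{j-1}$ is defined on $J_m$, and $a(v)=\Fr(z)$ for a nonzero socle vector $z\in J_q$. With the second pairing of Lemma~\ref{lem:pairing}, put
\[
\Phi(u)=a(u)^{d/p-1}\cdot\rho(u)\in J_b^{(p)}\subset J_m^{(p)}.
\]
This has degree $d$, and $\Phi(v)=\rho(v)=\Fr(v)$.
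\end{proof}

\subsection{Proofs of the results on elliptic curves}

\begin{proof}[Proof of Theorem~\ref{main1}]
(a) An endomorphism gives a finite map \eqref{eq:dagger}, and the resultant shows that $\deg\B=0$. So $g^*\E\otimes\B$ is semistable of degree zero. Proposition~\ref{prop:obstruction}, applied to the fibres at the origin, gives $m_i'\leq\varepsilon(d-1)$.

Conversely, assume these inequalities. There are finite maps $\F_{m_i}\to\F_{m_i}$ of degree $d$. This is Proposition~\ref{prop:construction}(a) if $p>0$, and if $p=0$ then $m_i=1$ and we use the $d$th power map. Twisting by $\L_i$ and summing gives a finite map $\E\to\bigoplus_i\F_{m_i}\otimes\L_i^d$. By \eqref{eq:pullback}, the target is $[d]^*\E$.

(b) In the same way, Proposition~\ref{prop:construction}(b) gives a finite map $\E\to\bigoplus_i\Fr^*\F_{m_i}\otimes\L_i^d$ of degree $d$. There is an isogeny $\psi\colon\widehat C\to\widehat C$ of inseparable degree $p^{h-1}$. For ordinary $C$ take the identity. For supersingular $C$, the ring $\End(\widehat C)\otimes\ZZ_p$ is the maximal order of the quaternion division algebra over $\QQ_p$ \cite{Deu}, so we can take $\psi$ with $v_p(\deg\psi)=1$.

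If the $\L_i$ are all isomorphic, we may assume that they are trivial. By \eqref{eq:pullback} and \eqref{eq:frob}, the target is then $g^*\E$ for $\widehat g=\psi$. If $k=\Fbar$, let $\varphi$ be the Frobenius endomorphism of $\widehat C$ over a finite field over which the curve and all the points $\L_i$ are defined. Put
\[
\widehat g=\psi\circ(1-\varphi)+d\varphi.
\]
The first term has inseparable degree $p^{h-1}$ and the second has larger inseparable degree. So $\widehat g$ has inseparable degree $p^{h-1}$. It sends $\L_i$ to $\L_i^d$, and again the target is $g^*\E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
If $n!\,d(d-1)\neq0$ in $k$, then $m_i'=m_i$ and $\varepsilon(d-1)=1$, so Theorem~\ref{main1}(a) forces $m_i=1$. Otherwise Theorem~\ref{main1} gives an endomorphism for $\F_2\oplus\O_C^{\oplus(n-2)}$ if $p\mid d(d-1)$, and for $\F_p\oplus\O_C^{\oplus(n-p)}$ if $p\leq n$.
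\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that there is a finite map \eqref{eq:dagger} of degree $d\geq2$ and that $\E$ is not semistable. By Lemma~\ref{lem:delta}(b), the affine map $\delta\mapsto(g^*\delta+\B)/d$ permutes the points $\delta_i$. Some iterate fixes them all. After replacing $g$ and $d$ by powers, we thus have $g^*(\delta_i-\delta_j)=d(\delta_i-\delta_j)$ for all $i,j$. One of these differences has nonzero degree, so $\deg g=d$. As $[d]$ has degree $d^2$, the endomorphism $g^*-[d]$ of $\widehat C$ is nonzero and has finite kernel. The degree map is therefore injective on the $d$-eigenspace of $g^*$ in $\Pic(C)_\QQ$. This eigenspace is a line, so the $\delta_i$ are collinear.

For the converse, put $\kappa=1$ if $\E$ is semistable. Otherwise put $\kappa=2$, and choose the origin $O$ of $C$ so that every $\delta_i-\delta_j$ is a rational multiple of the class of $O$. This is possible because a class of nonzero degree is a rational multiple of the class of a point. In both cases $[r]^*(\delta_i-\delta_j)=r^\kappa(\delta_i-\delta_j)$ for all $r$.

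Choose $r\geq2$ with $[r]^*\E_i\cong\M_i^{\oplus n_i}$ for all $i$. The norm along $[r]$ of a linear map $\ell\colon[r]^*\E_i\to\M_i$ is a map of degree $r^2$ from $\E_i$ to a line bundle of class $r^2\delta_i$. Given a nonzero vector over $O$, a general $\ell$ is nonzero on it at every point of $[r]^{-1}(O)$. So these norms have no common zero in the fibre of $\PP(\E_i)$ over $O$. Then $n_i$ general linear combinations of them define a map which is finite over $O$, and hence finite. Summing over $i$ and composing with a power map gives a finite map
\[
\E\longrightarrow\bigoplus_i\A_i^{\oplus n_i}
\]
of degree $r^{2\kappa}$, where the line bundle $\A_i$ has class $r^{2\kappa}\delta_i$.

Write $[r^2]^*\E=\bigoplus_i\B_i^{\oplus n_i}$. The line bundles $\A_i\otimes\A_1^{-1}$ and $\B_i\otimes\B_1^{-1}$ agree up to torsion. They have degree zero if $\kappa=1$, and they are powers of $\O_C(O)$ up to torsion if $\kappa=2$. Hence
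\[
[t]^*(\B_i\otimes\B_1^{-1})\cong(\A_i\otimes\A_1^{-1})^{t^\kappa}
\]
for sufficiently divisible $t$. Composing with the power map of degree $t^\kappa$ gives a finite map \eqref{eq:dagger} with $g=[r^2t]$.
\end{proof}

\begin{remark}
When $p=0$, Lemma~\ref{lem:delta}(a) still holds for a stable bundle $\cS$, because $\cS^\vee\otimes\cS$ is a sum of torsion line bundles \cite{At}. The construction above then applies to $\cS\oplus\cS^\vee$, with $\cS$ of rank two and degree one. So the semistability built into \cite[Theorem~4.5]{NZ} and into Corollary~\ref{cor:range} cannot be weakened to the condition $\deg\E=0$.
\end{remark}

\section{Splitting into Line Bundles}\label{sec:split}

In this section $p>0$, and we prove the ``if'' statements of Theorem~\ref{main3}. Fix vector spaces $V,W$ of dimension $n$. The group $G=\GL(V)\times\GL(W)$ acts linearly on the space $H$ of maps $V\to W$ of degree $d\geq2$. The finite maps form an affine open subset $M\subset H$, on which the resultant does not vanish.

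\begin{proposition}\label{prop:stabilizer}
Let $S\subset G$ be the stabilizer group scheme of $\Phi\in M$, and put $T=(S^0)_{\mathrm{red}}$.
\begin{enumerate}
\item[(a)] If $d$ is not a power of $p$, then $T$ is a torus.
\item[(b)] If $p\nmid d$, then the torus $T$ is normal in $S$.
\item[(c)] If $p\nmid n!\,d(d-1)$, then $S^0$ is diagonalizable and $S/S^0$ has order prime to $p$. In particular $S$ is linearly reductive.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $T$ is not a torus, it contains a subgroup $u\colon\GG_a\hookrightarrow T$. For a nonzero vector $v$ of $V$ or $W$, let $\deg v$ be the degree of the polynomial $t\mapsto u(t)v$. Since $\Phi$ does not vanish on the leading coefficient, $\deg\Phi(v)=d\deg v$. As $\Phi$ is surjective, $\GG_a$ acts nontrivially on both spaces, and the least positive degree in $W$ is $d$ times the least positive degree in $V$.

We show that the least positive degree $r$ in any representation of $\GG_a$ is a power of $p$, which gives a contradiction. Let $u(t)v=\sum_{i=0}^rv_it^i$ with $v_r\neq0$. The group law gives $u(s)v_i=\sum_{j\geq i}\binom jiv_js^{j-i}$. For $0<i<r$ this has degree less than $r$, so it is constant. Thus $\binom ri=0$ in $k$ for $0<i<r$, and $r$ is a power of $p$.

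(b) Suppose that $\Lie S\subset\End V\times\End W$ contains a nonzero element $N$ of $T$-weight $\chi\neq0$. It shifts weights by $\chi$, so it is nilpotent on $V$ and $W$. The condition $N\in\Lie S$ says that $\Phi$ is a covariant for the additive law $x+y$. By Proposition~\ref{prop:obstruction}(a), the $T$-stable spaces $K_j(V)$ and $K_j(W)$ have the same dimension $c_j$, and $\Phi$ restricts to a finite map between them.

Let $\sigma$ denote the sum of the weights of a representation of $T$, and put $c=\sum_j(j-1)c_j$. The isomorphisms $N^{j-1}\colon\ker N^j/\ker N^{j-1}\to K_j$ give
\[
\sigma(V)=\sum_j\sigma(K_j(V))-c\chi,\qquad\sigma(W)=\sum_j\sigma(K_j(W))-c\chi.
\]
By Lemma~\ref{lem:weights}(a), $\sigma(W)=d\sigma(V)$ and $\sigma(K_j(W))=d\sigma(K_j(V))$. Hence $(d-1)c\chi=0$ in the character lattice. So $c=0$, which means that $N=0$, a contradiction.

Thus $T$ acts trivially on $\Lie S$. By linear reductivity, it acts trivially on every infinitesimal neighbourhood of the identity of $S$. So $T$ centralizes $S^0$. It is also normalized by $S(k)$, and therefore it is normal in $S$.

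(c) A nilpotent element $N\in\Lie S$ makes $\Phi$ a covariant for the law $x+y$. A unipotent element $1+N\in S(k)$ makes $\Phi$ a covariant for the law $x+y+xy$. In both cases $\varepsilon_\Gamma(d-1)=1$, and all block sizes are at most $n<p$. Proposition~\ref{prop:obstruction} then gives $N=0$. So $S$ contains no copy of $\alpha_p$. A connected affine algebraic group scheme over $k$ with this property is diagonalizable \cite[IV, \S3, 3.6--3.7]{DG}. Finally, an element of order $p$ in $S/S^0$ would lift to an element of $S(k)$ with nontrivial unipotent part.
\end{proof}

We use two facts about a reductive group acting on an affine variety, both valid in characteristic $p$. Invariant functions separate disjoint closed invariant subsets \cite[Appendix to Chapter~1]{GIT}. If the closure of the orbit of $y$ meets a closed orbit, then $\lim_{t\to0}\gamma(t)y$ exists and lies in that orbit for some one-parameter subgroup $\gamma$ \cite[Theorem~1.4]{Kem}.

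Let $Z$ be a closed fibre of $M\to\Spec k[M]^G$. It contains a unique closed orbit $\Omega=Gx$, and $\Omega$ lies in the closure of every orbit in $Z$. In particular $Z$ is connected. Let $S$ be the stabilizer group scheme of $x$. The next lemma adapts the slice construction of Luna \cite{Luna}; see \cite{BR} for positive characteristic, and \cite{AHR} for slices along a linearly reductive subgroup of the stabilizer. We need to allow $S/T$ to be non-reduced.

\begin{lemma}\label{lem:slice}
Let $T\subset S$ be a linearly reductive closed subgroup scheme with $S/T$ finite. There are a finite flat surjective $G$-morphism $Z'\to Z$, which restricts to $G/T\to G/S$ over $\Omega$, and a $G$-morphism $Z'\to G/T$. If $T$ is a torus and is normal in $S$, then all closed fibres of $Z'\to Z$ are isomorphic.
\end{lemma}

\begin{proof}
Choose a $T$-stable complement $H'$ in $H$ to the tangent space of $\Omega$ at $x$. Put $\Sigma=(x+H')\cap M$ and $Y=G\times^T\Sigma$. Then $Y$ is a smooth variety of the same dimension as $M$, with $G$-morphisms $Y\to G/T$ and $\mu\colon Y\to M$. Since $\Sigma$ meets $\Omega$ transversally at $x$, the orbit $G/T=G\times^T\{x\}$ is an open and closed subscheme of $\mu^{-1}(\Omega)$. It is finite over $\Omega$, so it lies in the $G$-stable open set $Y^\circ$ on which $\mu$ is quasi-finite. On $Y^\circ$ the map $\mu$ is flat, as both varieties are smooth of the same dimension.

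Let $\bar\mu\colon\overline Y\to M$ be the normalization of $M$ in $k(Y)$. This is an affine $G$-variety, and it contains $Y^\circ$ as an open subset by Zariski's main theorem. The orbit $G/T$ is closed in $\overline Y$ and open in $\bar\mu^{-1}(\Omega)$. So there is an invariant function $a$ on $\overline Y$ which equals $1$ on $G/T$ and vanishes on the closed set
\[
(\overline Y\setminus Y^\circ)\cup\bigl(\bar\mu^{-1}(\Omega)\setminus G/T\bigr).
\]
The closure of every orbit in $\bar\mu^{-1}(Z)$ meets $\bar\mu^{-1}(\Omega)$, because $\bar\mu$ is finite. Hence $a$ takes only the values $0$ and $1$ on $\bar\mu^{-1}(Z)$. Let $Z'$ be the open and closed subscheme of $\bar\mu^{-1}(Z)$ on which $a\neq0$. It is finite over $Z$. It is contained in $Y^\circ$, so it is flat over $Z$ and maps to $G/T$. Over $\Omega$ it equals $G/T$, and it surjects onto $Z$ because $Z$ is connected.

Now suppose that $T$ is a normal torus, and let $y\in Z(k)$. After moving $y$ in its orbit, there is a one-parameter subgroup $\gamma$ with $\lim_{t\to0}\gamma(t)y=x$. It fixes $x$, so it takes values in $(S^0)_{\mathrm{red}}=T$. Pull $Z'$ back along the $\GG_m$-equivariant map $\mathbb{A}^1\to Z$ given by $t\mapsto\gamma(t)y$. We obtain a finite flat graded $k[t]$-algebra $B$ with $B/tB=k[S/T]$. As $T$ is normal, it acts trivially on $S/T$, so $B/tB$ lies in degree zero. By the graded Nakayama lemma, $B$ has a $k[t]$-basis in degree zero. Thus $B=B_0\otimes k[t]$, and the fibres over $y$ and $x$ are isomorphic.
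\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The ``only if'' statements are Examples~\ref{ex:a}, \ref{ex:b} and~\ref{ex:c}. For the ``if'' statements, twist $\G$ so that there is a finite map $\E\to\G$ of degree $d$. Let $P\to X$ be the $G$-torsor of frames of $\E$ and $\G$. The finite map defines a $G$-morphism $P\to M$. Invariant functions on $M$ pull back to functions on $X$, which are constant. So $P$ maps into a single fibre $Z$.

For $T$ as in Lemma~\ref{lem:slice}, the cover $P\times_ZZ'\to P$ descends to a finite flat surjective cover $X'\to X$. Its closed fibres are fibres of $Z'\to Z$. The $G$-morphism
\[
P\times_XX'=P\times_ZZ'\longrightarrow G/T
\]
reduces the structure group of $P$ to $T$ over $X'$. A vector bundle with diagonalizable structure group is a direct sum of line bundles.

(a) Take $T=(S^0)_{\mathrm{red}}$, which is a torus by Proposition~\ref{prop:stabilizer}(a). Then $\E$ splits on $X'$, and hence on the normalization of any irreducible component of $X'$.

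(b) Take the same $T$. By Proposition~\ref{prop:stabilizer}(b) and Lemma~\ref{lem:slice}, all closed fibres of $X'\to X$ have the same number $c$ of points. Let $X_i'$ be the reduced irreducible components of $X'$. They dominate $X$ by flatness. Let $Y_i$ be the normalization of $X$ in the separable closure of $k(X)$ in $k(X_i')$, and let $c_i$ be the degree of $Y_i\to X$. Counting points in a general fibre gives $\sum_ic_i=c$.

For large $e$, raising functions to the power $p^e$ defines surjective morphisms of schemes $Y_i\to X_i'$ lying over $\Fr^e\colon X\to X$. So every closed fibre of $\coprod_iY_i\to X$ has at least $c$ points. As $X$ is normal, a closed fibre of $Y_i\to X$ has at most $c_i$ points, and if equality holds the map is \'etale along that fibre \cite[18.10.16]{EGA}. Hence each $Y_i\to X$ is \'etale. The composite $Y_1\to X\xrightarrow{\Fr^e}X$ factors through $X'$, so $\E$ splits on it.

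(c) By Proposition~\ref{prop:stabilizer}(c) we may take $T=S$. Then $X'\to X$ has degree one, so $P$ reduces to an $S$-torsor $P_S$ over $X$ itself. A connected component of $P_S/S^0$ is an \'etale Galois cover of $X$ of degree prime to $p$. Over it the structure group reduces to the diagonalizable group $S^0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PN}]
If $\E=\bigoplus_i\O(a_i)$, the $d$th power map is a finite map \eqref{eq:dagger} for any $g$ with $g^*\O(1)=\O(d)$. Conversely, $\PP^r$ is simply connected, so Theorem~\ref{main3}(b) shows that $(\Fr^e)^*\E$ is a sum of line bundles for some $e$. On $\PP^r$, the functor $\Fr^e_*$ takes line bundles to sums of line bundles, and $\O$ is a summand of $\Fr^e_*\O$. So $\E$ is a summand of the split bundle $\Fr^e_*(\Fr^e)^*\E$. The Krull--Schmidt theorem finishes the proof.
\end{proof}

\section{Examples of Endomorphisms}\label{sec:examples}

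We first illustrate Theorem~\ref{main1}, and show that part (b) needs a hypothesis on $k$ or on the $\L_i$. Throughout this section $p>0$.

\begin{example}
Let $p=5$. The degrees on the fibres for $\PP(\F_2)$ are the $d\equiv0,1\pmod5$, while $\PP(\F_5)$ admits every degree. For $\PP(\F_6)$ the answer depends on the curve. If $C$ is supersingular, the degrees are again the $d\equiv0,1\pmod5$. If $C$ is ordinary, they are the $d\equiv0\pmod5$ together with the $d\equiv1\pmod{25}$.
\end{example}

\begin{example}\label{ex:depends}
Let $p$ be odd, let $C$ be ordinary, and let $\E=\F_{2p}\oplus\L$ with $\deg\L=0$. If $\L$ is trivial, then $d=p$ occurs by Theorem~\ref{main1}(b). We show that it does not occur if $\L$ has infinite order.

Suppose that it does. Lemma~\ref{lem:delta}(b) gives $g^*\L=p\L$ in $\Pic(C)_\QQ$, so $g$ is $[p]$ up to a translation. By \eqref{eq:pullback}, the module of $g^*\E$ is killed by $N^2$. Hence there is a form $P$ of degree $p$ on $J_{2p}$ which is nonzero on the socle and satisfies $N^2P=0$. As $C$ is ordinary, we may take $\Gamma$ to be the multiplicative law. Then $P$ is invariant under the automorphism $1+N^p$ of $J_{2p}$. At each point of $\ker N^p=J_p$, the differential of $P$ therefore vanishes on $\im N^p=J_p$. So $P|_{J_p}=\ell^p$ for a linear form $\ell$. This form is nonzero on the socle, so it generates $J_p^\vee$. As $p>2$, we get $N^2(\ell^p)=(N^2\ell)^p\neq0$, a contradiction.
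\end{example}

The next three examples complete the proof of Theorem~\ref{main3}. The first and third are endomorphisms. The second is a morphism between two different projective bundles.

\begin{example}\label{ex:a}
Let $d$ be a power of $p$, and let $\E=T_{\PP^2}(-1)\oplus\O^{\oplus(n-2)}$. This bundle is defined over $\mathbb{F}_p$, so a power of the $k$-linear Frobenius is an endomorphism of $\PP(\E)$ of degree $d$ on the fibres. Suppose that $\E$ pulls back to $\bigoplus_i\L_i$ on a finite cover of degree $e$. The $\L_i$ are globally generated, so $\L_i^2\geq0$. On the other hand,
\[
\sum_i\L_i^2=e\bigl(c_1(\E)^2-2c_2(\E)\bigr)=-e.
\]
So $\E$ splits on no finite cover.
\end{example}

\begin{example}\label{ex:b}
Let $p\mid d$. Blow up the nine base points of a general pencil of plane cubics containing an ordinary cubic $C$. The resulting surface $X$ is simply connected, and the elliptic fibration $\pi\colon X\to\PP^1$ has $R^1\pi_*\O_X=\O(-1)$. For $\L=\pi^*\O(1)$ and $j\geq0$ we get $H^1(X,\L^j)=H^0(\PP^1,\O(j-1))$. Let $\xi$ generate $H^1(X,\L)$, and let
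\[
0\to\L\to\E\to\O_X\to0
\]
be the corresponding extension. The class $\xi$ is nonzero on each fibre, so $\E|_C\cong\F_2$. Moreover $H^1(X,\L^p)=H^0(X,\L^{p-1})\,\xi$, so $\xi^p=a\xi$ for some $a\in H^0(X,\L^{p-1})$.

Choose local coordinates $(t_i,s)$ on $\E$ with $t_j=t_i+\xi_{ij}s$, and write $\xi_{ij}^p-a\xi_{ij}=b_i-b_j$. The maps
\[
(t_i,s)\longmapsto\bigl(t_i^p-a\,t_is^{p-1}+b_is^p,\ s^p\bigr)
\]
glue to a finite map $\E\to\L^p\oplus\O_X$ of degree $p$. Using power maps, we obtain a finite map of degree $d$ from $\E\oplus\O_X^{\oplus(n-2)}$ to a bundle of rank $n$. The surface $X$ has no nontrivial connected \'etale cover. No Frobenius pullback of our bundle splits, since $\Fr^*\F_2\cong\F_2$ on $C$.
\end{example}

\begin{example}\label{ex:c}
Let $p\mid n!\,d(d-1)$, let $C$ be supersingular, and let $\E$ be the non-split bundle given by Corollary~\ref{cor:range}. A connected \'etale cover of $C$ is an isogeny of degree prime to $p$, so its dual is separable. By \eqref{eq:pullback}, it preserves the ranks of the indecomposable summands of $\E$. So $\E$ splits on no finite \'etale cover.
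\end{example}

Finally, a non-split bundle on $\PP^2$ can carry a separable endomorphism.

\begin{example}\label{ex:separable}
Let $\cS$ be the kernel of $(x_0,x_1^p,x_2^p)\colon\O(-1)\oplus\O(-p)^{\oplus2}\to\O$ on $\PP^2$. Since $H^1(\cS)\neq0$, the bundle $\E=\cS(r)\oplus\O$ is not a sum of line bundles for any $r$. The Artin--Schreier map
\[
g=[\,x_0^p:x_1^p-x_0^{p-1}x_1:x_2^p-x_0^{p-1}x_2\,]
\]
is separable. It pulls $(x_0,x_1^p,x_2^p)$ back to a row which differs from $(x_0^p,x_1^{p^2},x_2^{p^2})$ by column operations. Hence $g^*\E\cong\Fr^*\E$. For large $r$ there is a generically bijective linear map $\psi\colon\cS(r)\to\Fr^*(\cS(r))$. Then
\[
(v,s)\longmapsto\bigl(\Fr(v)+s^{p-1}\psi(v),\ s^p\bigr)
\]
is a finite map $\E\to g^*\E$. On the chart $s=1$ of a fibre its derivative is $\psi$. So the induced endomorphism of $\PP(\E)$ is separable and has degree $p$ on the fibres.
\end{example}

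\begin{thebibliography}{99}
\small
\bibitem{AF} G.~Almkvist and R.~Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\ZZ/p\ZZ$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.
\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.
\bibitem{Am} E.~Amerik, \emph{On endomorphisms of projective bundles}, Manuscripta Math. 111 (2003), 17--28; arXiv:math/0209220.
\bibitem{AK} E.~Amerik and A.~Kuznetsova, \emph{Endomorphisms of projective bundles over a certain class of varieties}, Bull. Korean Math. Soc. 54 (2017); numbering as in arXiv:1609.00910.
\bibitem{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.
\bibitem{BR} P.~Bardsley and R.~W.~Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985), 295--317.
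\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.
\bibitem{Deu} M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. 14 (1941), 197--272.
\bibitem{GNZ} J.~Gonz\'alez-Anaya, B.~Nasserden and S.~Zotine, \emph{Dynamics of projectivized toric vector bundles}, arXiv:2510.26757.
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).
\bibitem{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.
\bibitem{MWY} S.~Meng, L.~Wang and T.~Yang, \emph{Dynamical Iitaka theory on Fano contractions}, arXiv:2506.16057.
\bibitem{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
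\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.
\bibitem{Nak} N.~Nakayama, \emph{Separable endomorphisms of surfaces in positive characteristic}, Adv. Stud. Pure Math. 60 (2010), 301--330.
\bibitem{NZ} B.~Nasserden and S.~Zotine, \emph{Dynamics of endomorphisms for projective bundles on elliptic curves}, arXiv:2310.03313.
\bibitem{Oda} T.~Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. 43 (1971), 41--72.
\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.
\bibitem{RS} A.~Rapagnetta and P.~Sabatino, \emph{Surfaces with nontrivial surjective endomorphisms of any given degree}, arXiv:1011.5984.
\end{thebibliography}

\end{document}
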